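\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand\rr{\mathbb{R}}
\newcommand\loc{\mathrm{loc}}

\begin{document}

\title[An elementary smoothing of small singular sets]{An elementary reduction of the positive mass theorem with small singular sets to the smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~A.~Lee's positive mass theorem for Lipschitz metrics that have bounded $C^2$-norm and nonnegative scalar curvature away from a small set. We show that such a metric is in fact $C^{1,1}$. An explicit conformal factor makes its scalar curvature strictly positive, and ordinary mollification then keeps it positive. This reduces the theorem to the smooth case without solving any partial differential equation. The argument applies whenever the singular set has zero $(n-1)$-dimensional lower Minkowski content.
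\end{abstract}

\maketitle

\section{Introduction}

How much can a metric degenerate before the positive mass theorem fails? P.~Miao \cite{Miao} showed that it may have a corner along a hypersurface, provided that the mean curvature jumps in the right direction. D.~A.~Lee \cite[Theorem 1.2]{Lee} found that sufficiently small singular sets require no such sign condition.

\begin{thm}[Lee]\label{lee}
Suppose that the smooth manifold $M^n$ is spin or has dimension $n<8$, and that $g$ is a complete asymptotically flat Lipschitz metric on it. Suppose that $g$ has bounded $C^2$-norm and nonnegative scalar curvature away from a bounded set $S$ of zero $n/2$-dimensional lower Minkowski content. Then every end of $(M,g)$ has nonnegative mass.
\end{thm}

Lee mollifies $g$ at a variable scale near $S$ and estimates the resulting scalar curvature in $L^{n/2}$. He then appeals to the conformal method of \cite{Miao}. That method solves an elliptic equation on $M$ for each mollified metric, and it needs a uniform Sobolev inequality, an asymptotic expansion of the solutions, and an estimate showing that the masses converge.

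More general theorems have since been proved, with spinors by Lee and P.~LeFloch \cite{Lee-LeFloch}, with Ricci flow by Y.~Shi and L.-F.~Tam \cite{Shi-Tam} and by M.-C.~Lee, F.~Litzinger and M.~Simon \cite{LLS}, and with the conformal method by W.~Jiang, W.~Sheng and H.~Zhang \cite{JSZ} and by E.~Hafemann \cite{Hafemann}; see also \cite{Graf-Hafemann}. Perhaps the most direct of these proofs is that of \cite{Hafemann}, where a Friedrichs commutator lemma supplies the $L^{n/2}$ estimate. All of them depend on existence theory and estimates for an elliptic or parabolic equation on~$M$.

In this article we deduce Theorem \ref{lee} from the smooth positive mass theorem without any such theory, by way of the following statement.

\begin{thm}\label{smoothing}
Let $g$ be a complete asymptotically flat continuous metric on $M^n$, $n\geq3$. Suppose that $g$ has bounded $C^2$-norm and nonnegative scalar curvature away from a bounded set $S$ of zero $(n-1)$-dimensional lower Minkowski content. Then for every small $t>0$ there is a smooth complete asymptotically flat metric $\tilde g$ on $M$ with positive scalar curvature such that $m(E,\tilde g)=m(E,g)+2t$ for every end $E$.
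\end{thm}

The terms are defined in Section \ref{definitions}. Theorem \ref{smoothing} also yields the $W^{1,p}$ theorem of \cite{Lee}, as well as the inequality conjectured there and established in \cite{Lee-LeFloch, JSZ}. We make essential use of Lee's hypothesis of a $C^2$ bound. The later papers cited above dispense with it and also prove rigidity, and we do not recover those improvements.

The closest earlier work is that of J.~Grant and N.~Tassotti \cite{Grant-Tassotti}, who treat continuous $W^{2,n/2}_\loc$ metrics by mollifying and then solving for a conformal factor. We find that the metrics of Theorem \ref{lee} are $C^{1,1}$. The loss of scalar curvature under mollification is therefore small \emph{pointwise}, so one conformal factor, written down in advance, absorbs it.

The tools that we combine are known. Lemma \ref{removable} is the classical argument for removing a set from the domain of a Sobolev function. Lemma \ref{superharmonic} joins a standard barrier at infinity to the exponential barrier familiar from the maximum principle, and the use of a small conformal change to gain strict positivity goes back to R.~Schoen and S.-T.~Yau \cite{SY1}. The estimate in Lemma \ref{mollify} is the scalar curvature analogue of one used for Lorentzian $C^{1,1}$ metrics in \cite[Lemma 3.2]{KSSV}. Smoothing a strict inequality one chart at a time is the scheme of R.~Richberg \cite{Richberg} and of R.~Greene and H.~Wu \cite{Greene-Wu}.

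\section{Definitions}\label{definitions}

Our definitions are those of \cite{Lee}. Manifolds have no boundary, and we take them to be connected, since the mass of an end involves only the component that contains it. We put $r=|x|$ on $\rr^n$, and we write $f=O_2(r^{-a})$ when $|f|+r|\partial f|+r^2|\partial^2f|=O(r^{-a})$ as $r\to\infty$.

\begin{defin}
A continuous metric $g$ on $M^n$, $n\geq3$, is \emph{asymptotically flat} if the complement of some compact set consists of finitely many \emph{ends}, each identified with the exterior of a ball in $\rr^n$, on which $g$ is $C^2$ and
\[ g_{ij}=\delta_{ij}+O_2(r^{-\sigma}),\qquad R_g=O(r^{-\tau}),\]
with $\sigma>(n-2)/2$ and $\tau>n$. Here $R_g$ is the scalar curvature. The \emph{mass} of an end $E$ is
\[ m(E,g)=\frac{1}{2(n-1)\omega_{n-1}}\lim_{\rho\to\infty}\int_{r=\rho}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r}\,d\mu,\]
where $d\mu$ is Euclidean area and $\omega_{n-1}$ is the area of the unit sphere.
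\end{defin}

We will often use the fact that $\sigma>1/2$.

\begin{defin}
Write $S_\epsilon$ for the $\epsilon$-neighborhood of $S$ in $(M,g)$, and $\mathcal{L}^n_g$ for the volume measure. The set $S$ has \emph{zero $d$-dimensional lower Minkowski content} if
\[ \liminf_{\epsilon\to0}\epsilon^{d-n}\mathcal{L}^n_g(S_\epsilon)=0.\]
\end{defin}

Passing to the closure does not change $S_\epsilon$, so we always take $S$ to be closed. As in \cite{Lee}, \emph{bounded $C^2$-norm} away from $S$ means that, in the charts of a fixed atlas of $M$, the functions $g_{ij}$ are $C^2$ off $S$ and are bounded there together with their first and second partial derivatives.

A $C^{1,1}_\loc$ metric $\gamma$ has locally bounded second derivatives, so the usual formula defines $R_\gamma$ almost everywhere. We call $R_\gamma$ \emph{locally uniformly positive} if on each compact set it is bounded below, almost everywhere, by a positive constant.

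\section{Proof of Theorem \ref{smoothing}}\label{main}

Here is the plan. Let $M$, $g$ and $S$ be as in Theorem \ref{smoothing}. Almost every coordinate line misses $S$, and this forces $g$ to be $C^{1,1}_\loc$. We next build a strictly superharmonic function $v$ that is asymptotic to $r^{2-n}$. The metric $(1+tv)^{4/(n-2)}g$ then has locally uniformly positive scalar curvature, and its masses exceed those of $g$ by $2t$. Finally we mollify. Positivity survives because scalar curvature is affine in the second derivatives of the metric.

\begin{notation}
The letter $C$ and the symbol $O(\epsilon)$ involve constants that depend neither on $\epsilon$ nor on the point. We fix a smooth function $\varphi\geq0$ of integral $1$ supported in the unit ball of $\rr^n$, and set $\varphi_\epsilon(x)=\epsilon^{-n}\varphi(x/\epsilon)$.
\end{notation}

\begin{lem}\label{removable}
The set $S$ has measure zero, and $g$ is $C^{1,1}_\loc$ on $M$.
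\end{lem}
\begin{proof}
Let $Q$ be an open cube with compact closure in a chart, and let $P_k\subset\rr^{n-1}$ be the projection of $S\cap Q$ along the $k$th axis. On $Q$ the metric $g$ is uniformly equivalent to the Euclidean one. Hence, for small $\epsilon$, the line over any point of $P_k$ meets $S_\epsilon\cap Q$ in a set of length at least $\epsilon/C$. By Fubini's theorem,
\[ \mathcal{L}^{n-1}(P_k)\leq C\liminf_{\epsilon\to0}\epsilon^{-1}\mathcal{L}^n_g(S_\epsilon)=0.\]
So almost every line parallel to the $k$th axis misses $S\cap Q$. In particular $S$ has measure zero.

Suppose that $F\in C^1(Q\smallsetminus S)$ and that $F$ and $\partial F$ are bounded. Integrating by parts along the lines that miss $S\cap Q$ gives
\[ \int_Q F\,\partial_k\xi\,dx=-\int_Q \xi\,\partial_kF\,dx\qquad\text{for all }\xi\in C_c^\infty(Q).\]
Taking $F=g_{ij}$ and then $F=\partial_lg_{ij}$, we see that the continuous function $g_{ij}$ belongs to $W^{2,\infty}(Q)=C^{1,1}(Q)$.
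\end{proof}

It follows that the Laplacian $\Delta_g$ has continuous coefficients on all of $M$.

\begin{lem}\label{superharmonic}
There is a function $v\in C^2(M)$ such that $\Delta_gv<0$ everywhere and $v=r^{2-n}+O_2(r^{3/2-n})$ on each end.
\end{lem}
\begin{proof}
On the ends, let $w=r^{2-n}-r^{3/2-n}$. Then
\[ \Delta_gw=-\tfrac{2n-3}{4}\,r^{-n-1/2}+O(r^{-n-\sigma}).\]
Since $\sigma>1/2$, we can fix $r_0$ so large that, for $r\geq r_0$ in every end, $w$ is positive and strictly decreasing in $r$, and $\Delta_gw<0$. Let $c=w(r_0)$, and let $K$ be the compact set $M\smallsetminus\{r>r_0\}$. Define a $C^2$ function by
\[ v_0=\frac c3\ \text{ on }K,\qquad v_0=\frac c3-\frac c3\Big(1-\frac wc\Big)^3\ \text{ on }M\smallsetminus K.\]
On the ends $v_0=w-w^2/c+w^3/(3c^2)$, which has the required expansion. We have $\Delta_gv_0=0$ on $K$, while on $M\smallsetminus K$,
\[ \Delta_gv_0=\Big(1-\frac wc\Big)^2\Delta_gw-\frac2c\Big(1-\frac wc\Big)|\nabla w|^2<0.\]

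It remains to make the inequality strict on $K$. A Morse function on $M$ (see \cite[\S6]{Milnor}) has finitely many critical points in the connected, precompact open set $\Omega=M\smallsetminus\{r\geq2r_0\}$. Move them into $\Omega\smallsetminus K$ by a diffeomorphism of $\Omega$, sliding each in turn along an arc that avoids the others. This produces $f\in C^\infty(\Omega)$ with $\nabla f\neq0$ on $K$. For a large constant $\lambda$,
\[ \Delta_ge^{\lambda f}=\lambda e^{\lambda f}\big(\lambda|\nabla f|^2+\Delta_gf\big)>0\quad\text{on }K.\]
Choose $h\in C_c^\infty(M)$ equal to $-e^{\lambda f}$ near $K$. Then $\{\Delta_gh\geq0\}\cap\supp h$ is a compact set disjoint from $K$, so $\Delta_gv_0$ is bounded above on it by a negative constant. Hence $v=v_0+\eta h$ satisfies $\Delta_gv<0$ on this set if $\eta>0$ is small. At any other point $\Delta_gv_0$ and $\Delta_gh$ are both nonpositive and at least one is negative, so $\Delta_gv<0$ there too.
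\end{proof}

\begin{lem}\label{mollify}
Let $\gamma$ be a $C^{1,1}_\loc$ metric on $M$ with locally uniformly positive scalar curvature, and let $\psi\colon M\to[0,1]$ be smooth with compact support in a chart. Convolving components in that chart, set
\[ \gamma_\epsilon=(1-\psi)\gamma+\psi\,(\varphi_\epsilon*\gamma).\]
For all small $\epsilon$, this is again a $C^{1,1}_\loc$ metric with locally uniformly positive scalar curvature.
\end{lem}
\begin{proof}
Nothing changes outside $\supp\psi$. On a compact neighborhood of $\supp\psi$ in the chart, $\gamma$ and $\partial\gamma$ are Lipschitz, $\partial^2\gamma$ is bounded, and $R_\gamma\geq\kappa$ almost everywhere for some $\kappa>0$. Thus $\varphi_\epsilon*\gamma-\gamma$ and its first derivatives are $O(\epsilon)$ on $\supp\psi$, and the product rule gives
\begin{gather*}
\gamma_\epsilon=\gamma+O(\epsilon),\qquad \partial\gamma_\epsilon=\partial\gamma+O(\epsilon),\\
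\partial^2\gamma_\epsilon=(1-\psi)\,\partial^2\gamma+\psi\,(\varphi_\epsilon*\partial^2\gamma)+O(\epsilon).
\end{gather*}
In particular $\gamma_\epsilon$ is a $C^{1,1}_\loc$ metric for small $\epsilon$.

In coordinates $R_\gamma=\mathcal{R}(\gamma,\partial\gamma,\partial^2\gamma)$, where $\mathcal{R}$ is a smooth function that is affine in its last argument. Let $L_x=\mathcal{R}(\gamma(x),\partial\gamma(x),\,\cdot\,)$. Being affine, $L_x$ commutes with averages. So for almost every $x\in\supp\psi$,
\begin{align*}
R_{\gamma_\epsilon}(x)&=L_x\big(\partial^2\gamma_\epsilon(x)\big)+O(\epsilon)\\
&=(1-\psi(x))R_\gamma(x)+\psi(x)\int L_x\big(\partial^2\gamma(y)\big)\varphi_\epsilon(x-y)\,dy+O(\epsilon).
\end{align*}
The same bounds on $\gamma$ show that $L_x(\partial^2\gamma(y))=R_\gamma(y)+O(\epsilon)$ for almost every $y$ with $|x-y|\leq\epsilon$. Therefore $R_{\gamma_\epsilon}(x)\geq\kappa-C\epsilon$.
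\end{proof}

We can now prove the theorem. The function $v$ is bounded, so $u=1+tv\geq1/2$ for small $t>0$. Let $g_0=u^{4/(n-2)}g$, which is a $C^{1,1}_\loc$ metric by Lemma \ref{removable}. Off the null set $S$ we have the usual formula
\begin{equation}\label{conformal}
R_{g_0}=u^{-\frac{n+2}{n-2}}\Big(R_g\,u-\tfrac{4(n-1)}{n-2}\,t\,\Delta_gv\Big).
\end{equation}
Since $R_g\geq0$, and $\Delta_gv$ is continuous and negative on all of $M$, the function $R_{g_0}$ is locally uniformly positive. On each end, the expansion of $v$ gives $\Delta_gv=O(r^{-n-1/2})$ and
\begin{equation}\label{expansion}
(g_0)_{ij}=g_{ij}+\tfrac{4t}{n-2}\,r^{2-n}\delta_{ij}+O_2(r^{3/2-n}).
\end{equation}
By \eqref{conformal} and \eqref{expansion}, $g_0$ is asymptotically flat. Its mass integrand exceeds that of $g$ by $4(n-1)t\,r^{1-n}+O(r^{1/2-n})$, so
\[ m(E,g_0)=m(E,g)+2t\quad\text{for every end }E.\]

Choose cutoffs $\psi_1,\psi_2,\ldots$ as in Lemma \ref{mollify}, with locally finite supports, such that the interiors $V_k$ of the sets $\{\psi_k=1\}$ cover $M$. Obtain $g_k$ from $g_{k-1}$ by applying that lemma with $\psi=\psi_k$ and a small $\epsilon=\epsilon_k$. From its defining formula, $g_k$ is smooth on $V_k$, and it is smooth (or $C^2$) on any open set where $g_{k-1}$ is. Each compact set is affected by only finitely many steps. The $g_k$ therefore stabilize locally to a smooth metric $\tilde g$ with $R_{\tilde g}>0$.

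For all but finitely many $k$, the support of $\psi_k$ lies in the ends. There $g_{k-1}$ is $C^2$, so $g_k-g_{k-1}\to0$ in $C^2$ as $\epsilon_k\to0$. For these $k$, take $\epsilon_k$ so small that $g_k-g_{k-1}$ and its first two derivatives, in the coordinates of the ends, are bounded by $2^{-k}e^{-r}$. Then $\tilde g-g_0$, its first two derivatives, and $R_{\tilde g}-R_{g_0}$ are all $O(e^{-r})$. Hence $\tilde g$ is asymptotically flat and has the same masses as $g_0$. It is uniformly equivalent to $g$, and so it is complete. This proves Theorem \ref{smoothing}.\qed

\section{Proof of Theorem \ref{lee}}

We use the classical positive mass theorem \cite{SY1, SY2, Schoen, Witten, Bartnik} in this form: \emph{if $n<8$ or $M^n$ is spin, then a smooth complete asymptotically flat metric on $M$ with nonnegative scalar curvature has nonnegative mass in every end.}

Let $M$, $g$ and $S$ be as in Theorem \ref{lee}. If $d\leq n-1$, then $\epsilon^{-1}\leq\epsilon^{d-n}$ for $\epsilon\leq1$, so zero $d$-dimensional lower Minkowski content implies zero $(n-1)$-dimensional lower Minkowski content. Taking $d=n/2$, we see that Theorem \ref{smoothing} applies. The classical theorem for $\tilde g$ gives
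\[ m(E,g)+2t=m(E,\tilde g)\geq0\]
for every end $E$ and every small $t>0$. Thus $m(E,g)\geq0$.\qed

\medskip

The same argument with $d=\frac n2(1-\frac np)$ proves the $W^{1,p}$ version \cite[Theorem 1.3]{Lee}, and with $d=n-1$ it proves the inequality in Lee's conjecture. Finite $(n-1)$-dimensional content would not be enough. Indeed, the Lipschitz metric $\big(1-\frac12\min\{1,r^{2-n}\}\big)^{4/(n-2)}\delta_{ij}$ on $\rr^n$ has bounded $C^2$-norm and zero scalar curvature away from the unit sphere, and its mass is~$-1$.

\end{document}
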